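\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\title{Classification of well posed dynamic boundary conditions\\ for linear evolution equations on the half line}
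\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which time dependent boundary conditions make a linear evolution equation on the half line well posed for smooth data. The equation may have any spatial order and may contain lower order terms. For real analytic boundary coefficients, and more generally for coefficients of finite type, we give a complete answer. Well posedness is decided by finitely many formal exponentials attached to the instants at which the conditions degenerate, and the same exponentials give the index of the problem. For arbitrary smooth coefficients we prove a criterion that is decisive unless frozen eigenvalues escape to infinity in the imaginary direction. For the heat and Schr\"odinger equations we settle that case too, by an explicit necessary and sufficient inequality. These results replace the solvability hypothesis in a theorem of Smith and Toh by a characterisation.
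\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the initial dynamic boundary value problem (IdBVP)
\begin{subequations}\label{eqn:IdBVP}
\begin{align}
[\partial_t+\omega(-\ri\partial_x)]q(x,t)&=0 & (x,t)&\in(0,\infty)\times(0,T), \label{eqn:PDE}\tag{\theparentequation.PDE}\\
q(x,0)&=q_0(x) & x&\in[0,\infty), \tag{\theparentequation.IC}\\
\sum_{j=0}^{n-1}b_{kj}(t)\partial_x^jq(0,t)&=h_k(t) & t&\in[0,T],\ k\in\{1,\ldots,N\}. \label{eqn:dBC}\tag{\theparentequation.dBC}
\end{align}
\end{subequations}
Here $\omega(\lambda)=a\lambda^n+\cdots$ is a complex polynomial of degree $n\geq2$, with $|a|=1$ and with $\Re\omega$ bounded below on $\RR$. If $n$ is even, then $\Re a\geq0$ and we take $N=n/2$. If $n$ is odd, then $a=\pm\ri$ and we take $N=(n\pm1)/2$. The $N\times n$ matrix $B=(b_{kj})$ has complex entries in $C^\infty[0,T]$.

Solutions are sought in $X_T=C^\infty([0,T];\mathcal S[0,\infty))$, where $\mathcal S$ is the Schwartz space. Data $q_0\in\mathcal S[0,\infty)$ and $h\in C^\infty[0,T]$ are \emph{compatible} if every time derivative of~\eqref{eqn:dBC} holds at $t=0$ when the derivatives of $q$ are computed from $q_0$ and~\eqref{eqn:PDE}. The problem is \emph{well posed} if, for each $T'\in(0,T]$, all compatible data on $[0,T']$ give exactly one solution in $X_{T'}$. Continuous and causal dependence on the data then follows. Two examples will guide us.

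\begin{prob*}[Heat and Schr\"odinger equations]
For $|a|=1$ and $\Re a\geq0$, find $q$ with given initial value such that
\begin{equation}\label{eqn:Second}
q_t=aq_{xx},\qquad b_0(t)q(0,t)+b_1(t)q_x(0,t)=h(t).
\end{equation}
Here $n=2$ and $N=1$. The condition is of Dirichlet type at the zeros of $b_1$.
\end{prob*}

\begin{prob*}[Linearised Korteweg--de Vries equation (LKdV)]
Find $q$ with given initial value such that
\begin{equation}\label{eqn:LKdV}
q_t+q_{xxx}=0,\qquad b_0(t)q(0,t)+b_1(t)q_x(0,t)+b_2(t)q_{xx}(0,t)=h(t).
\end{equation}
Here $n=3$, $a=-\ri$ and $N=1$.
\end{prob*}

Static conditions are well understood, through the Laplace transform~\cite{Her} and the Fokas transform method~\cite{Fok}. Smith and Toh~\cite{ST} extended the latter method to problem~\eqref{eqn:IdBVP} with $\omega=a\lambda^n$, by writing its Data to uNknown map (D to N map) as a system of fractional differential equations. Their general results~\cite[theorems~5.2 and~5.3]{ST} give existence, uniqueness and a convergent approximation, on the hypothesis that this system has a unique solution and that the solution is a fractional power series converging beyond $T$. They verify solvability in four examples. They leave open the classification of well posed dynamic conditions, the possibility of well posedness when the conditions are dependent at some instant, and the inclusion of lower order terms~\cite[remarks~6.1 and~6.3]{ST}. The recent nonautonomous theory of~\cite{CKMO} puts the time dependence in the differential equation and uses Dirichlet data.

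Variable boundary operators are classically treated under a uniform Lopatinskii condition, as in~\cite{Sak}. Such a condition excludes the main difficulty here, which is that the order of a boundary condition may drop at some instants. For second order parabolic equations, It\^o~\cite{Ito} allowed such a drop, with real coefficients of the dissipative sign. The well posedness of these singular conditions was studied further by Mizohata~\cite{Miz} and Terakado~\cite{Ter}, and Kannai~\cite{Kan} treated It\^o's problem by a pseudodifferential reduction to the boundary. We claim no novelty for the heat equation with real coefficients. We know of no earlier classification that covers higher order or dispersive equations.

Our results are as follows.
\begin{enumerate}
\item If $B$ is real analytic, or of finite type, then theorem~\ref{thm:Main} classifies the well posed problems for every $n$ and $\omega$. Each degenerate instant carries finitely many formal exponentials $\re^{-Q(s)}$. At an interior instant, the condition is that each of them decays along exactly one half of the imaginary axis. The theorem also computes the index.
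\item If $B$ is merely smooth, then theorem~\ref{thm:Sector} decides well posedness from the zeros of the frozen Lopatinskii determinant, unless they escape to infinity in the imaginary direction. Proposition~\ref{prop:LKdV} shows that the zero set cannot decide that case.
\item For problem~\eqref{eqn:Second}, theorem~\ref{thm:Second} gives an explicit necessary and sufficient condition for all smooth coefficients without a common zero.
\end{enumerate}
When nothing degenerates, theorem~\ref{thm:Regular} also gives a series for the solution. It converges uniformly in $(x,t)$ with all derivatives, including in the dispersive cases for which the approximation in~\cite{ST} is shown to converge only pointwise in $x$.

The passage to a fractional equation on the boundary follows the idea of~\cite{ST}. We analyse that equation with Volterra pseudodifferential operators~\cite{Pir}. The proof of theorem~\ref{thm:Main} combines a formal version of the microlocal Weierstrass division of~\cite{SKK} with the Hukuhara--Turrittin theorem. Its model is Malgrange's index theory for ordinary differential operators~\cite{Mal}. The factorisation in \S\ref{sec:Second} is in the spirit of higher order adiabatic expansions~\cite{Nen}, and the instability argument in \S\ref{ssec:Sector} adapts Lax's method of asymptotic solutions~\cite{Lax}.

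\subsection*{Layout of paper}

In \S\ref{sec:Reduction} we derive the boundary equation and solve it in the nondegenerate case. Problem~\eqref{eqn:Second} is classified in \S\ref{sec:Second}, and \S\ref{sec:Further} contains third order examples. The general theorems are proved in \S\ref{sec:General}, which does not depend on the two preceding sections. In \S\ref{sec:Conclusion} we discuss dependent conditions and state what remains open. Appendix~\ref{sec:Calculus} lists the standard facts on Volterra operators that we use.

\section{Half line reduction to the boundary}\label{sec:Reduction}

\subsection{Causal operators}

For $I=[t_-,t_+]$, let $\F_I$ be the Fr\'echet space of smooth functions on $I$, scalar or vector valued, that vanish to infinite order at $t_-$. Let $D^\sigma$ be the operator on $\F_I$ with Laplace multiplier $s^\sigma$. It is a Riemann--Liouville derivative or integral, and is bijective. Put
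\[
\|u\|_{\sigma,t}=\|D^\sigma u\|_{L^2[t_-,t]},\qquad \|u\|_\sigma=\|u\|_{\sigma,t_+}.
\]
Up to constants these norms increase with $\sigma$, and they generate the topology of $\F_I$.

A linear operator is \emph{causal} if the output on $[t_-,t]$ depends only on the input on $[t_-,t]$. It has \emph{order} $r$ if $\|Au\|_{\sigma,t}\leq C_\sigma\|u\|_{\sigma+r,t}$ for all $\sigma\in\RR$ and $t\in I$. It is \emph{negligible} if this estimate holds with some fixed $r<0$ for all large integers $\sigma$. Symbols $p$ and their operators $p(t,D)$ and $\Op(p)$ are defined in appendix~\ref{sec:Calculus}.

\begin{lem}\label{lem:Volterra}
Let $\eta>0$.
\begin{enumerate}
\item[(i)] If $\|u\|_{\sigma,t}\leq A+C\|u\|_{\sigma-\eta,t}$ for all $t\in I$, then $\|u\|_\sigma\leq C'A$. The constant $C'$ depends only on $C$, $\eta$ and a bound for the length of $I$.
\item[(ii)] If $R$ is negligible with $r=-\eta$, then $\|R^ju\|_\sigma\leq C_\sigma^jj^{-\eta j}\|u\|_\sigma$ for large integers $\sigma$ and all $j\geq1$. Hence $1+R$ is bijective on $\F_I$.
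\end{enumerate}
\end{lem}

\begin{proof}
For $\gamma>0$ let $|u|_\sigma=\|\re^{-\gamma(t-t_-)}D^\sigma u\|_{L^2(I)}$. Then $|u|_\sigma^2$ is the mean of $\|u\|_{\sigma,t}^2$ for a probability measure in $t$, so both hypotheses pass to these norms. Young's inequality gives $|u|_{\sigma-\eta}\leq\gamma^{-\eta}|u|_\sigma$. For (i), take $\gamma$ so that $C\gamma^{-\eta}\leq\frac12$. For (ii), we get $|R^ju|_\sigma\leq(C\gamma^{-\eta})^j|u|_\sigma$, and we take $\gamma=j$.
\end{proof}

Let $L=p(t,D)$, with $p$ a square matrix. For $t_1<t_2<t_3$, it commutes with the maps in the exact sequence
\begin{equation}\label{eqn:Exact}
0\to\F_{[t_2,t_3]}\to\F_{[t_1,t_3]}\to\F_{[t_1,t_2]}\to0.
\end{equation}
The snake lemma has two consequences. If $L$ is bijective on one outer space, then its kernel and cokernel on the other two spaces agree. If $L$ is Fredholm on both outer spaces, then it is Fredholm on the middle one, and the indices add. We call $L$ \emph{well posed on $I$} if it is bijective on $\F_{[t_-,t]}$ for every $t\in(t_-,t_+]$.

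\begin{lem}\label{lem:Local}
If $I$ is divided into finitely many intervals, then $L$ is well posed on $I$ if and only if it is well posed on each of them. In that case, for each $k$ there are an integer $m$ and a constant $C$ with
\begin{equation}\label{eqn:Apriori}
\|u\|_{k,t}\leq C\|Lu\|_{m,t}\qquad(u\in\F_I,\ t\in I).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eqn:Exact}. The inverse of $L$ is continuous by the open mapping theorem, and it is causal because $L$ is injective on each $\F_{[t_-,t]}$. So for some $m$ the operator $D^kL^{-1}D^{-m}$ is causal and bounded on $L^2(I)$. It then obeys the same bound on every $L^2[t_-,t]$.
\end{proof}

\subsection{The boundary equation}

For large $|s|$ with $|\arg s|<\pi$, the roots $\mu$ of $s+\omega(-\ri\mu)=0$ are convergent series in $s^{-1/n}$,
\[
\mu_l(s)=\alpha_ls^{1/n}(1+O(s^{-1/n})),\qquad a(-\ri\alpha_l)^n=-1.
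\]
No $\alpha_l$ is purely imaginary, and exactly $N$ have negative real part. We label these $\alpha_l=\alpha_1\re^{2\pi\ri(l-1)/n}$ for $1\leq l\leq N$. Take $\gamma$ large. For $\Re s\geq\gamma$ we have $1\leq|s+\omega(\Im\mu_l)|=|\omega(\Im\mu_l)-\omega(-\ri\mu_l)|$, and hence
\begin{equation}\label{eqn:Roots}
|\Re\mu_l(s)|\geq C^{-1}|s|^{-1},\qquad \Re\mu_l(s)<0\iff l\leq N.
\end{equation}
Let $V(s)$ be the $n\times N$ matrix $(\mu_l(s)^j)$, with $0\leq j<n$ and $1\leq l\leq N$. Define
\[
M(t,s)=B(t)V(s),\qquad \Delta(t,s)=\det M(t,s),\qquad L=B(t)V(D).
\]
We call $\Delta$ the \emph{frozen determinant}. For $u\in\F_{[0,T]}$ with values in $\CC^N$, let $\hat u$ be the Laplace transform of a smooth compactly supported extension, zero for $t<0$, and put
\[
\mathcal Eu(x,t)=\frac1{2\pi\ri}\sum_{l=1}^N\int_{\Re s=\gamma}\re^{st+x\mu_l(s)}\hat u_l(s)\dd s.
\]
Let $v\in X_T$ be the restriction of the full line solution whose initial value is a Schwartz extension of $q_0$. Put $h^0_k=h_k-\sum_jb_{kj}\partial_x^jv(0,\cdot)$. Compatibility says exactly that $h^0\in\F_{[0,T]}$.

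\begin{prop}\label{prop:Reduction}
The map $u\mapsto v+\mathcal Eu$ is a bijection from the solutions $u\in\F_{[0,T]}$ of $Lu=h^0$ onto the solutions of IdBVP~\eqref{eqn:IdBVP} in $X_T$. The IdBVP is well posed if and only if $L$ is well posed on $[0,T]$.
\end{prop}

\begin{proof}
By~\eqref{eqn:Roots}, each $x^k\partial_x^j\re^{x\mu_l(s)}$ with $l\leq N$ is bounded by a power of $|s|$, uniformly in $x\geq0$. So $\mathcal E$ maps continuously into $X_T$. Moving the contour to the right shows that $\mathcal Eu$ is independent of the extension and vanishes at $t=0$. It solves~\eqref{eqn:PDE}, and its boundary values are $V(D)u$.

Conversely, let $q\in X_T$ solve~\eqref{eqn:PDE} with zero initial value. Then $q$ vanishes to infinite order at $t=0$. The first $N$ rows of $V$ form a Vandermonde matrix whose inverse is a symbol. So there is exactly one $u$ for which the first $N$ boundary values of $y=q-\mathcal Eu$ vanish. It remains to show that $y=0$.

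Extend $y$ smoothly to $t>T$, with compact support in $t$ and with these boundary values still zero. Then $[\partial_t+\omega(-\ri\partial_x)]y$ is supported in $t\geq T$, so
\[
\sup_x\Big|\prod_{l=1}^n(\partial_x-\mu_l(s))\hat y(x,s)\Big|\leq C\re^{-T\Re s}\qquad(\Re s\geq\gamma).
\]
Invert the factors with $l>N$ by integrating from $x=\infty$, and then the others by integrating from $x=0$. By~\eqref{eqn:Roots}, each step costs at most $C|s|$ in the supremum norm. Thus $|\hat y|\leq C|s|^n\re^{-T\Re s}$, and the Paley--Wiener theorem gives $y=0$ for $t\leq T$. The last claim follows because every $h^0\in\F_{[0,T']}$ arises from compatible data.
\end{proof}

\subsection{Regular conditions}

For a set $J=\{j_1<\cdots<j_N\}$ of columns, let $B_J$ be the corresponding square submatrix of $B$, and call $\sum j_k$ the \emph{weight} of $J$. A constant matrix of rank $N$ can be row reduced so that row $k$ has its last nonzero entry in column $j_k$, with $j_1<\cdots<j_N$. We call this $J$ the \emph{pivot set}. If another set has $j_k'>j_k$ for some $k$, then its minor vanishes. So the pivot set is the unique set of greatest weight with nonzero minor.

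For every $J$, the matrix $\mathsf A_J=(\alpha_l^{j_k})_{k,l=1}^N$ is invertible. Indeed, apart from nonzero row factors, it is the Vandermonde matrix of the distinct numbers $\re^{2\pi\ri j_k/n}$.

\begin{defn}
The matrix $B$ is of \emph{finite type} if there is a set $J$ such that $\det B_J$ has only zeros of finite order, and $J$ is the pivot set of $B(t)$ wherever $\det B_J(t)\neq0$. The finitely many zeros of $\det B_J$ are the \emph{degenerate instants}. If there are none in $I$, then $B$ is \emph{regular} on $I$.
\end{defn}

A real analytic $B$ that has rank $N$ somewhere is of finite type: take $J$ of greatest weight with $\det B_J\not\equiv0$.

Suppose $B$ is regular. Row $k$ of $B_J^{-1}B$ has the entry $1$ in column $j_k$ and vanishes beyond it. Therefore
\begin{equation}\label{eqn:Regular}
\diag(D^{-j_k/n})B_J^{-1}L\mathsf A_J^{-1}=1+R,\qquad R\text{ of order }-1/n.
\end{equation}

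\begin{thm}\label{thm:Regular}
If $B$ is regular on $I$, then $L$ is well posed on $I$. If $I=[0,T]$, then the functions
\[
q_U=v+\mathcal E\mathsf A_J^{-1}\sum_{j<U}(-R)^j\diag(D^{-j_k/n})B_J^{-1}h^0
\]
converge to the solution of IdBVP~\eqref{eqn:IdBVP}. In each seminorm of $X_T$, the error is $O(C^UU^{-U/n})$ for some $C$.
\end{thm}

\begin{proof}
Apply lemma~\ref{lem:Volterra}(ii) to~\eqref{eqn:Regular}, and use proposition~\ref{prop:Reduction} and the continuity of $\mathcal E$.
\end{proof}

\subsection{Phases at a degenerate instant}

Let $Q(s)$ be a finite linear combination, possibly zero, of powers $s^r$ with $r$ rational and $0<r<1$. Let $\mathcal V_Q$ be the span of the formal expressions
\[
\re^{-Q(s)}s^\rho(\log s)^i\sum_{k\geq0}w_ks^{-k/d}\qquad(\rho,w_k\in\CC,\ \text{integers }i\geq0,\ d\geq1).
\]
The Laplace transform turns multiplication by $t-t_0$, after a shift of the time origin to $t_0$, into $-\partial_s$. On $\mathcal V_Q$ this operator lowers the power of $s$ by a fixed positive amount. So a smooth function $e(t)$ acts on $\mathcal V_Q$ as $e(t_0-\partial_s)$, through its Taylor series at $t_0$.

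\begin{defn}\label{defn:Phase}
We call $Q$ a \emph{phase} at $t_0$ if
\begin{equation}\label{eqn:Formal}
B(t_0-\partial_s)V(s)w=0
\end{equation}
has a nonzero solution $w\in\mathcal V_Q^N$. Its \emph{multiplicity} is the dimension of the space of such solutions. We say that $Q$ is \emph{recessive at $\pm\ri\infty$} if $\Re Q(\ri\xi)\to+\infty$ as $\xi\to\pm\infty$. Counting multiplicity, $k_+(t_0)$ is the number of phases recessive at both ends, and $k_-(t_0)$ is the number recessive at neither.
\end{defn}

\section{Example: heat and Schr\"odinger equations}\label{sec:Second}

For problem~\eqref{eqn:Second} we have $L=b_0-b_1a^{-1/2}D^{1/2}$, with the principal square root. Put
\[
\kappa=a^{1/2}b_0/b_1,\qquad\Omega=\{t:b_1(t)\neq0,\ \Re\kappa(t)>0\}.
\]
For $t\in\Omega$, the frozen determinant vanishes at $s=\kappa(t)^2$.

\begin{thm}\label{thm:Second}
Let $b_0,b_1\in C^\infty[0,T]$ have no common zero. Problem~\eqref{eqn:Second} is well posed if and only if, for every integer $k\geq0$, there are $m$ and $C$ such that
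\begin{equation}\label{eqn:Criterion}
(1+|\kappa(t_2)|)^k\exp\int_{t_1}^{t_2}\Re\big(\kappa(t)^2\big)\dd t\leq C(1+|\kappa(t_1)|)^m\qquad\text{whenever }[t_1,t_2]\subset\Omega.
\end{equation}
\end{thm}

\begin{proof}
Divide $[0,T]$ into finitely many intervals, on each of which $b_0$ or $b_1$ has no zero. The criterion holds on $[0,T]$ exactly when it holds on each piece, as one sees by splitting $[t_1,t_2]$ and composing the inequalities. By lemma~\ref{lem:Local}, we may treat the pieces separately. Where $b_1$ has no zero, the criterion holds and $B$ is regular. So consider a piece $I$ on which $b_0\neq0$. After division by $b_0$,
\[
L=1-c(t)D^{1/2},\qquad c=1/\kappa\in C^\infty(I),\qquad\Omega=\{\Re c>0\}.
\]
Put $U=1+cD^{1/2}$. A smooth function is \emph{$c$-flat} if it is $c^j$ times a smooth function for every $j$. Write $\vartheta=|\arg c|$; any condition on $\vartheta$ includes $c\neq0$.

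Fix $\pi/4<\theta_1<\theta_2<\theta_3<\theta_4<\pi/2$. Let $\chi$ and $\tilde\chi$ be smooth functions of $\arg c$, set to $0$ where $c=0$. We take $\chi=1$ for $\vartheta\leq\theta_1$ and $\chi=0$ for $\vartheta\geq\theta_2$. We take $\tilde\chi=1$ for $\vartheta\leq\theta_3$ and $\tilde\chi=0$ for $\vartheta\geq\theta_4$. Each $t$ derivative of these cutoffs costs a factor $O(1/|c|)$.

\emph{Step 1: inversion away from the frozen zero.} With $\zeta=c(t)s^{1/2}$, define
\[
W(t,s)=\chi\exp\big(2-\zeta^{1/4}-\zeta^{-1/4}\big),\qquad g(t,s)=\frac{1-W(t,s)}{1-\zeta},
\]
for $|\arg s|\leq\pi/2+\epsilon$, where $\pi/4+\epsilon/2<\theta_1$. The exponential vanishes to infinite order at $\zeta=0$ and $\zeta=\infty$. It equals $1$ at $\zeta=1$, and $\chi=1$ when $\zeta$ is near $1$. Hence, for fixed $\arg s$, the functions $g$ and $\zeta^jW$ ($j\in\mathbb Z$) are smooth in $\zeta\in\CC$. They and all their derivatives are $O((1+|\zeta|)^{-1})$, uniformly in $\arg s$. All $t$ derivatives of $\zeta$ are $O(|s|^{1/2})$. Therefore $g$, $\zeta\partial_tg$ and $c^jW$ are symbols of type $\frac12$, with orders $0$, $\frac12$ and $-j/2$ respectively. By (A2),
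\begin{equation}\label{eqn:Tame}
g(t,D)L\equiv Lg(t,D)\equiv1-W(t,D)\qquad\text{modulo operators of order }-\tfrac12.
\end{equation}

\emph{Step 2: factorisation.} The operator $D^{-1/2}cD^{-1/2}$ has the smooth Volterra kernel
\[
\bar c(t,\tau)=\frac1\pi\int_0^1\frac{c(\tau+\theta(t-\tau))}{\sqrt{\theta(1-\theta)}}\dd\theta.
\]
Composing with $\partial_t$ on both sides and integrating by parts gives
\[
LU=UL=1-\tfrac12cc'-c^2\partial_t+\K,
\]
where $\K$ has the smooth Volterra kernel $K=c(t)\partial_t\partial_\tau\bar c$. Given smooth kernels $K_i$ with operators $\K_i$, put $\lambda_i(t)=1-\frac12cc'+c^2K_i(t,t)$ and $P_i=\lambda_i-c^2\partial_t$. Then
\begin{equation}\label{eqn:Factor}
LU=(1+\K_1)P_1+\R_1=P_2(1+\K_2)+\R_2,
\end{equation}
where $\R_1$ and $\R_2$ have the kernels
\[
R_1=K-\lambda_1(\tau)K_1-\partial_\tau\big(c(\tau)^2K_1\big),\qquad R_2=K-\lambda_2(t)K_2+c(t)^2\partial_tK_2.
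\]

We can choose $K_1$ so that $R_1$ is $c(\tau)$-flat. Indeed, if two kernels differ by a smooth multiple of $c(\tau)^j$, then their images under $K_1\mapsto K_1+R_1$ differ by a smooth multiple of $c(\tau)^{j+1}$. So the iterates starting from $0$ are the partial sums of a series $\sum_ic(\tau)^ig_i(t,\tau)$ with smooth $g_i$. Let $\phi\in C_c^\infty(\CC)$ equal $1$ near $0$, and set $K_1=\sum_i\phi(c(\tau)/\epsilon_i)c(\tau)^ig_i$. As in Borel's lemma, if $\epsilon_i\to0$ fast enough, then $K_1$ is smooth and differs from the $j$th iterate by a smooth multiple of $c(\tau)^j$, for every $j$. This proves the claim. In the same way we choose $K_2$ so that $R_2$ is $c(t)$-flat.

By induction from $c^2v'=\lambda_1v-P_1v$, the function $c^{2j}v^{(j)}$ is a combination, with smooth coefficients, of $v$ and the first $j$ functions $P_1v,(P_1v)',\ldots$. When $\R_1v$ is differentiated, the terms arising on the diagonal $\tau=t$ have $c$-flat coefficients. Hence
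\begin{equation}\label{eqn:R1}
\|\R_1v\|_{l,t}\leq C_l\big(\|v\|_{0,t}+\|P_1v\|_{l-1,t}\big)\qquad(l=1,2,\ldots).
\end{equation}

\emph{Step 3: propagators.} For $[\tau,t]\subset\Omega$, let $E_i(t,\tau)=\exp\int_\tau^t\lambda_ic^{-2}$. Its modulus is comparable to $|c(\tau)/c(t)|^{1/2}\exp\int_\tau^t\Re(c^{-2})$. So, for either $i$, the criterion is equivalent to the family of bounds
\begin{equation}\label{eqn:CritE}
|E_i(t,\tau)|\leq C_k|c(t)|^k|c(\tau)|^{-m_k}\qquad(k=0,1,\ldots).
\end{equation}
Since $c'$ is bounded, there are $\eta,\eta'>0$ with the following \emph{damping property}. If $\theta_3\leq\vartheta(t)\leq\theta_4$, then in the window $|\tau-t|\leq\eta|c(t)|$ we have $\theta_2<\vartheta(\tau)<\pi/2$, and $|c(\tau)|$ is comparable to $|c(t)|$. Moreover $|E_i|\leq C\re^{-\eta'/|c(t)|}$ across either half of the window, when that half lies in $I$.

\emph{Step 4: existence.} Assume~\eqref{eqn:CritE}. Let $u\in\F_I$ and $f=W(t,D)u$. Since $c^{-j}W$ has order $j/2$, the function $f$ is $c$-flat, and $|f(t)|\leq C_j|c(t)|^j\|u\|_{j/2+1,t}$. It vanishes where $\chi$ does. On each component of $\Omega$, with left end $t_*$, put
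\[
y(t)=-\int_{t_*}^tE_1(t,\tau)c(\tau)^{-2}f(\tau)\dd\tau,
\]
so that $P_1y=f$. By~\eqref{eqn:CritE}, for each $k$ we have $|y(t)|\leq C|c(t)|^k\|u\|_{m,t}$ for some $m$. Let $m_*$ be such an $m$ for $k=0$. The equation for $y$ shows that its derivatives are also $O(|c|^k)$ for every $k$. So $v=\tilde\chi y$, extended by zero, lies in $\F_I$, and
\[
P_1v=f-c^2(\partial_t\tilde\chi)y.
\]
Where $\partial_t\tilde\chi\neq0$, the function $f$ vanishes on the damping window. There $|y(t)|\leq C\re^{-\eta'/|c(t)|}\|u\|_{m_*,t}$; if the window reaches $t_-$, then $y(t)=0$. Derivatives cost only powers of $1/|c|$, so $\|P_1v-f\|_{l,t}\leq C_l\|u\|_{m_*,t}$ for every $l$.

Thus $u\mapsto P_1v-f$ is negligible. So are $u\mapsto\K_1P_1v$ and, by~\eqref{eqn:R1}, $u\mapsto\R_1v$. Equations~\eqref{eqn:Tame} and~\eqref{eqn:Factor} now give $L(g(t,D)u+Uv)=(1+R)u$ with $R$ negligible. By lemma~\ref{lem:Volterra}, $L$ is surjective.

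\emph{Step 5: uniqueness.} Assume~\eqref{eqn:CritE}, and let $Lu=0$. By~\eqref{eqn:Factor}, $z=(1+\K_2)u$ satisfies $P_2z=f$, where $f=-\R_2u$ is $c$-flat and $|f(t)|\leq C_j|c(t)|^j\|u\|_{0,t}$. Iterating $z=(1-\lambda_2)z+c^2z'+f$ shows that $z$ is $c$-flat. We claim that
\begin{equation}\label{eqn:zbound}
|z(t)|\leq C|c(t)|^4\|u\|_{1,t}\qquad\text{if }\vartheta(t)\leq\theta_2.
\end{equation}
Let $t_*$ be the left end of the component of $\{\vartheta<\theta_3\}$ that contains $t$. For $\tau$ between $t_*$ and $t$,
\[
z(t)=E_2(t,\tau)z(\tau)-\int_\tau^tE_2(t,\tau')c(\tau')^{-2}f(\tau')\dd\tau'.
\]
The integral obeys the claimed bound, by~\eqref{eqn:CritE}. Let $\tau\to t_*$. If $c(t_*)=0$ or $t_*=t_-$, the first term tends to $0$. Otherwise $\vartheta(t_*)=\theta_3$, and $t$ lies beyond the damping window of $t_*$. In that case $|E_2(t,t_*)|\leq C|c(t)|^4|c(t_*)|^{-m_4}\re^{-\eta'/|c(t_*)|}\leq C|c(t)|^4$, and $|z(t_*)|\leq C\|u\|_{1,t}$. This proves~\eqref{eqn:zbound}.

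Let $W'=\Op(W(t',s))$. By (A3), it differs from $W(t,D)$ by an operator of order $-\frac12$. Now $W'z$ is the image, under the operator $\Op((c^4W)(t',s))$ of order $-2$, of the function equal to $c^{-4}z$ on $\{\vartheta\leq\theta_2\}$ and to $0$ elsewhere. So~\eqref{eqn:zbound} gives $\|W'z\|_{2,t}\leq C\|u\|_{1,t}$. The same bound holds for $W'\K_2u$, and hence for $W'u$. Then~\eqref{eqn:Tame} yields $\|u\|_{2,t}\leq C\|u\|_{3/2,t}$ for all $t$, and $u=0$ by lemma~\ref{lem:Volterra}. Steps~4 and~5 apply to every initial subinterval of $I$, so $L$ is well posed.

\emph{Step 6: necessity.} Assume that $L$ is well posed, and let $[t_1,t_2]\subset\Omega$. No constant below depends on $t_1$ or $t_2$. Put $\ell=\eta_0|c(t_1)|^2$, with $\eta_0$ so small that $|c-c(t_1)|\leq\frac12|c(t_1)|$ on $[t_1,t_1+\ell]$. If $t_2\leq t_1+\ell$, then $E_1(t_2,t_1)$ is bounded and~\eqref{eqn:CritE} holds with any $m_k\geq k$.

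Otherwise define $v(t)=\psi((t-t_1)/\ell)E_1(t,t_1)$ for $t\leq t_2$, where $\psi$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $\|P_1v\|_{m,t}\leq C_m|c(t_1)|^{-2m}$. Fix an integer $k\geq1$ and apply~\eqref{eqn:Apriori} to $Uv$. By~\eqref{eqn:Factor} and~\eqref{eqn:R1},
\[
\|Uv\|_{k,t}\leq C|c(t_1)|^{-2m}+C\|v\|_{0,t}\qquad(t\leq t_2).
\]
Next use~\eqref{eqn:Tame} with $-c$ in place of $c$, so that $L$ becomes $U$. The corresponding symbol $W$ vanishes on $\Omega$, and $v$ vanishes before $t_1$, so $W(t,D)v=0$ for $t\leq t_2$. Hence
\[
\|v\|_{k,t}\leq C|c(t_1)|^{-2m}+C\|v\|_{k-1/2,t},
\]
and lemma~\ref{lem:Volterra} gives $\|v\|_{k,t_2}\leq C|c(t_1)|^{-2m}$. With $j=k-1$, we have $c^{2j}v^{(j)}=(1+O(c))v$ at $t_2$. Therefore
\[
|E_1(t_2,t_1)|=|v(t_2)|\leq C|c(t_2)|^{2j}\big(|v^{(j)}(t_2)|+|v(t_2)|\big)\leq C|c(t_2)|^{2j}|c(t_1)|^{-2m}.
\]
As $j$ is arbitrary, this is~\eqref{eqn:CritE}.
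\end{proof}

\begin{cor}\label{cor:Real}
Let $b_0,b_1$ be real and smooth, with no common zero, and put $b=b_0/b_1$ where $b_1\neq0$.
\begin{enumerate}
\item[(i)] For $a=1$, problem~\eqref{eqn:Second} is well posed if and only if $b$ is bounded above.
\item[(ii)] For $a=\ri$, it is well posed if and only if there are $m$ and $C$ such that $b(t_2)\leq C(1+b(t_1))^m$ whenever $b$ is finite and positive on $[t_1,t_2]$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), $\kappa=b$. An upper bound makes~\eqref{eqn:Criterion} trivial, and without one theorem~\ref{thm:Sector}(ii) applies. In (ii), $\Omega=\{b>0\}$ and $\Re(\kappa^2)=0$.
\end{proof}

Thus the Schr\"odinger equation can cross the Dirichlet condition transversally in one direction only. For $0<t_0<T$, the condition $q+(t-t_0)q_x=h$ is well posed, while $q-(t-t_0)q_x=h$ is not. A bound state may arrive from energy $-\infty$, but may not leave that way. For the heat equation, neither condition is well posed.

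\section{Further examples}\label{sec:Further}

In each of the four examples of~\cite{ST}, the pivot minor is identically $1$. By theorem~\ref{thm:Regular}, they are well posed for all smooth coefficients and all $T$. The next example is degenerate, and shows why the general criterion must involve more than the frozen eigenvalues.

\begin{prop}\label{prop:LKdV}
Let $\beta=\re^{\ri\pi/6}$, and consider problem~\eqref{eqn:LKdV} with one of the conditions
\[
\text{(a)}\quad\beta q+tq_x=h,\qquad\qquad\text{(b)}\quad\beta^2q+2\beta tq_x+t^2q_{xx}=h
\]
at $x=0$. The two frozen determinants have the same zeros, which are purely imaginary. Condition (a) is well posed. Under (b), the solutions with zero data form a one dimensional space.
\end{prop}

\begin{proof}
Here $\mu_1=-s^{1/3}$. The determinants are $\beta-ts^{1/3}$ and its square, and they vanish only at $s=\ri/t^3$. The only degenerate instant is $t_0=0$, and we apply theorem~\ref{thm:Main}.

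For (a), equation~\eqref{eqn:Formal} reads $\beta w+(s^{1/3}w)'=0$. Its phase is $Q_0=\frac32\beta s^{2/3}$. This is recessive at $-\ri\infty$, but purely imaginary on the positive imaginary axis. So $k_+(0)=0$.

For (b), equation~\eqref{eqn:Formal} reads $\beta^2w+2\beta(s^{1/3}w)'+(s^{2/3}w)''=0$. The substitution $w=s^{-2/3}\re^{-Q_0}y$ gives $y''=\frac13\beta s^{-4/3}y$. This has the solutions $y=(1+\lambda s^{1/3})\re^{-\lambda s^{1/3}}$ with $\lambda^2=3\beta$. So the phases are $Q_0\pm\sqrt3\,\re^{\ri\pi/12}s^{1/3}$. Both are recessive at $-\ri\infty$. At $s=\ri\xi$ with $\xi>0$, their real parts are $\pm\sqrt{3/2}\,\xi^{1/3}$. So $k_+(0)=1$.
\end{proof}

\section{General D to N map and classification}\label{sec:General}

\subsection{Coefficients of finite type}

We begin with a scalar model.

\begin{lem}\label{lem:Model}
Let $Q$ be as in definition~\ref{defn:Phase}, let $\rho\in\CC$ and $\epsilon>0$, and put $P=t-p(D)$ with $p(s)=Q'(s)+\rho/s$.
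\begin{enumerate}
\item[(i)] On $\F_{[0,\epsilon]}$, $P$ is surjective. Its kernel has dimension $1$ if $Q$ is recessive at both ends, and $0$ otherwise.
\item[(ii)] On $\F_{[-\epsilon,0]}$, $P$ is injective. Its cokernel has dimension $1$ if $Q$ is recessive at neither end, and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\gamma$ so that $|p|\leq\epsilon/4$ for $\Re s\geq\gamma$, and let $Y=\re^{\gamma t}\mathcal S(\RR)$. The Laplace transform on the line $s=\gamma+\ri\xi$ identifies $Y$ with $\mathcal S(\RR)$. It turns $P$ into $\ri(\partial_\xi+\Phi')$, where
\[
\Phi(\xi)=Q(\gamma+\ri\xi)+\rho\log(\gamma+\ri\xi)=Q(\ri\xi)+O(\log|\xi|)\qquad(|\xi|\to\infty).
\]
All derivatives of $\Phi$ are bounded. For $f\in\mathcal S(\RR)$, the solutions of $w'+\Phi'w=f$ are
\[
w(\xi)=\re^{-\Phi(\xi)}\Big(w_0+\int_0^\xi\re^{\Phi}f\Big),\qquad w_0\in\CC.
\]
On each half line, $\Re Q(\ri\xi)$ is either zero, or eventually monotone and asymptotic to a nonzero multiple of a positive power of $|\xi|$. At a recessive end, splitting the integral at $\xi/2$ shows that every solution decreases rapidly. At any other end, $\re^{-\Phi}$ does not decrease rapidly, and $|\re^{\Phi(\xi')-\Phi(\xi)}|\leq C|\xi'|^C$ for $\xi'$ beyond $\xi$. There exactly one solution decreases rapidly, the one with $w_0=-\int_0^{\pm\infty}\re^\Phi f$. Derivatives are controlled by the equation. So on $Y$ the kernel of $P$ has the dimension stated in (i), and the cokernel has the dimension stated in (ii).

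Let $Y_c$ consist of the functions in $Y$ that vanish for $t\leq c$. Choose a smooth $\phi\geq\epsilon/2$ with $\phi(t)=|t|$ for $|t|\geq\epsilon$. On $\re^{\gamma t}L^2(\RR)$, the operator $\phi^{-1}p(D)$ is causal and has norm at most $\frac12$. In the weighted Sobolev scale, each application of it gains a power of $|t|$ and a fixed fraction of a derivative. Hence the operators $\pm\phi-p(D)$ are bijective on $Y$, with causal inverses. One of them agrees with $P$ on $Y_\epsilon$, and the other agrees with $P$ on $Y/Y_{-\epsilon}$. So $P$ is bijective on these two spaces. By the snake lemma, its kernel and cokernel on $Y_{-\epsilon}/Y_\epsilon=\F_{[-\epsilon,\epsilon]}$ are isomorphic to those on $Y$.

By lemma~\ref{lem:Volterra}, $P$ is bijective on $\F_I$ whenever $0\notin I$. So it is injective on $\F_{[-\epsilon,0]}$. Its range in $\F_{[0,\epsilon]}$ contains all functions that vanish near $0$, and is therefore dense. Apply the snake lemma to~\eqref{eqn:Exact} with $t_2=0$. The kernels on $\F_{[0,\epsilon]}$ and $\F_{[-\epsilon,\epsilon]}$ agree, and the cokernel on the first space embeds in that on the second. Thus the range in $\F_{[0,\epsilon]}$ has finite codimension. It is then closed, by the open mapping theorem, and so it is the whole space. Consequently the cokernels on $\F_{[-\epsilon,0]}$ and $\F_{[-\epsilon,\epsilon]}$ agree.
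\end{proof}

\begin{thm}\label{thm:Main}
Let $B$ be of finite type.
\begin{enumerate}
\item[(i)] At a zero $t_0$ of $\det B_J$ of order $p$ there are exactly $p$ phases, counted with multiplicity.
\item[(ii)] Let $\epsilon$ be small. If $t_0<T$, then $L$ is surjective on $\F_{[t_0,t_0+\epsilon]}$, with kernel of dimension $k_+(t_0)$. If $t_0>0$, then $L$ is injective on $\F_{[t_0-\epsilon,t_0]}$, with cokernel of dimension $k_-(t_0)$.
\item[(iii)] On $\F_{[0,T]}$, the operator $L$ is Fredholm of index
\[
\sum_{0\leq t_0<T}k_+(t_0)-\sum_{0<t_0\leq T}k_-(t_0),
\]
where the sums run over the degenerate instants.
\item[(iv)] IdBVP~\eqref{eqn:IdBVP} is well posed if and only if $k_+(t_0)=0$ at every degenerate instant $t_0<T$ and $k_-(t_0)=0$ at every degenerate instant $t_0>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\tau=t-t_0$, and let $I$ be one of the intervals in (ii). Let $\Psi$ be the ring of formal series $\sum_{k\geq k_0}e_k(t)s^{-k/d}$, with $e_k\in C^\infty(I)$ and $d$ a positive integer, under the product in (A2). In this ring $f(s)\tau-\tau f(s)=f'(s)$. So $\Psi$ acts on each $\mathcal V_Q$, with $\tau$ acting as $-\partial_s$.

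Call a square matrix over $\Psi$ a \emph{unit} if it is invertible over $\Psi$ and is the expansion of a bijective operator on $\F_I$. The following are units:
\begin{itemize}
\item invertible smooth matrices $G(t)$, and triangular matrices with identity diagonal;
\item matrices $1+R$ with $R$ of negative order, by (A4) and lemma~\ref{lem:Volterra};
\item invertible matrices $F(s)$ independent of $t$, since a sum of $F$ given by (A4) has an inverse that is also a symbol.
\end{itemize}
Call two matrices \emph{equivalent} if one arises from the other by multiplying by units on either side and by adjoining or deleting identity blocks. Equivalence preserves the dimension of the kernel on each $\mathcal V_Q$. By (A5), it also preserves the Fredholm property and the index on $\F_I$. We reduce $M$ to triangular form.

\emph{Step 1: echelon form.} Since $J$ is the pivot set on a dense set, the columns of $B$ beyond $j_N$ vanish. Some entry of column $j_N$ has finite order at $t_0$, because $\det B_J$ does. An entry of least order divides the others in $C^\infty(I)$. Move it to the last row, normalise it to a power of $\tau$, and clear the rest of the column. The other rows have pivot set $J\setminus\{j_N\}$ on a dense set, so we may repeat. We obtain an invertible smooth $G$ such that row $k$ of $GB$ has the entry $\tau^{p_k}$ in column $j_k$ and vanishes beyond it. Here $\sum p_k=p$. As in~\eqref{eqn:Regular}, $M$ is equivalent to
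\[
\diag(s^{-j_k/n})\,G\,M\,\mathsf A_J^{-1}=\diag(\tau^{p_k})+\sum_{i\geq1}C_i(t)s^{-i/n},
\]
where the products are taken in $\Psi$.

\emph{Step 2: division.} Call a matrix function of $t$ \emph{reduced} if, for each $k$, its $k$th column is a polynomial in $\tau$ of degree less than $p_k$. Suppose that $C_1,\ldots,C_{i-1}$ are reduced. By Taylor's theorem, $C_i=H\diag(\tau^{p_k})+H'$ with $H$ smooth and $H'$ reduced. Left multiplication by $1-Hs^{-i/n}$ replaces $C_i$ by $H'$ and leaves the earlier coefficients unchanged. The infinite product of these factors converges formally to a unit. So we may assume that all $C_i$ are reduced.

After commuting the powers of $\tau$ to the right, row $k$ applied to a vector $u$ is
\[
\tau^{p_k}u_k+\sum_l\sum_{i<p_l}f_{kli}(s)\tau^iu_l,
\]
with each $f_{kli}$ of negative order. An unknown with $p_l=0$ occurs only in its own row, so elementary operations remove it. For the others, introduce unknowns $w_{li}$ for $0\leq i<p_l$, with $w_{l0}=u_l$, and adjoin the rows $\tau w_{li}-w_{l,i+1}$. Elementary row and column operations show that $M$ is equivalent to the $p\times p$ companion matrix $\tau-A(s)$. Here $A=A_0+O(s^{-1/n})$ is independent of $t$, and $A_0$ is nilpotent.

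\emph{Step 3: formal normal form.} We use the Hukuhara--Turrittin theorem~\cite[\S3.1]{PS} in the following form. For some $d$, there is an invertible matrix $F$ over $\CC((s^{-1/d}))$ with
\[
F^{-1}(\partial_s+A)F=\partial_s+\diag(Q_i')+C/s.
\]
The $Q_1,\ldots,Q_p$ are polynomials in $s^{1/d}$ without constant term, and $C$ is a constant upper triangular matrix that commutes with $\diag(Q_i)$. The equation $w'+Aw=0$ then has the fundamental solution $F\diag(\re^{-Q_i})s^{-C}$.

In particular, each $Q_i$ occurs in a formal solution $\re^{-Q_i}s^\rho(w_0+\cdots)$ with $w_0\neq0$. Comparing leading terms shows that $Q_i$ has degree at most $1$ in $s$, and that its coefficient of $s$ is an eigenvalue of $A_0$. So its degree is less than $1$. The fundamental solution shows that the kernel on $\mathcal V_Q$ has dimension $\#\{i:Q_i=Q\}$. Thus $Q_1,\ldots,Q_p$ are exactly the phases, which proves (i).

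\emph{Step 4: index.} We have shown that $M$ is equivalent to a triangular matrix with diagonal entries $\tau-Q_i'(s)-C_{ii}/s$. By lemma~\ref{lem:Model}, $L$ is Fredholm on $\F_I$. Its index is $k_+(t_0)$ on the right interval and $-k_-(t_0)$ on the left interval. By theorem~\ref{thm:Regular}, $L$ is bijective on every closed subinterval of $I$ that omits $t_0$. So it is injective on the left interval. On the right interval its range is dense as well as closed. This proves (ii).

Finally, divide $[0,T]$ into regular intervals and short intervals with one end at a degenerate instant. Additivity of the index gives (iii). Lemma~\ref{lem:Local} and proposition~\ref{prop:Reduction} give (iv).
\end{proof}

If $B(t_0)$ has rank less than $N$ at some $t_0>0$, then $h(t_0)$ cannot be arbitrary, and the problem is ill posed. In particular, this covers real analytic $B$ of everywhere deficient rank. So theorem~\ref{thm:Main} completes the classification for all real analytic coefficients.

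\subsection{Arbitrary smooth coefficients}\label{ssec:Sector}

\begin{thm}\label{thm:Sector}
Let $B$ be smooth and of rank $N$ throughout $[0,T]$, and let $0<\epsilon<\pi/2$.
\begin{enumerate}
\item[(i)] If $\Delta(t,s)\neq0$ for all $t\in[0,T]$ and all sufficiently large $s$ with $|\arg s|\leq\pi/2+\epsilon$, the bound on $|s|$ being independent of $t$, then IdBVP~\eqref{eqn:IdBVP} is well posed.
\item[(ii)] If $\Delta(t_\nu,s_\nu)=0$ along a sequence with $|s_\nu|\to\infty$ and $|\arg s_\nu|\leq\pi/2-\epsilon$, then it is ill posed.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\delta=1-1/n$. Both parts use the same rescaling. Given sequences $t_\nu$ and $r=r_\nu\to\infty$, set
\[
Z=\diag(r^{j/n})_{0\leq j<n},\qquad G=\big(B(t_\nu)Z^2B(t_\nu)^*\big)^{-1/2},\qquad V_r(\zeta)=Z^{-1}V(r\zeta).
\]
The rank hypothesis gives $G=O(1)$, and also $G^{-1}=O(r^\delta)$. The matrix $GB(t_\nu)Z$ has orthonormal rows, so along a subsequence it tends to a matrix $B_\infty$ of rank $N$. Then, locally uniformly in $|\arg\zeta|<\pi$,
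\[
M_\nu(\zeta):=GM(t_\nu,r\zeta)\to M_\infty(\zeta):=B_\infty\big(\alpha_l^j\zeta^{j/n}\big)_{j,l}.
\]
Let $J$ be the pivot set of $B_\infty$. By the Cauchy--Binet formula, $\det M_\infty$ is a polynomial in $\zeta^{1/n}$ with leading coefficient $\det(B_\infty)_J\det\mathsf A_J\neq0$. So it does not vanish identically.

(i) We claim that $M(t,s)^{-1}$ is bounded for large $s$ with $|\arg s|\leq\pi/2+\epsilon/2$. If not, rescale along an offending sequence $s_\nu=r\zeta_\nu$, with $|\zeta_\nu|=1$ and $\zeta_\nu\to\zeta_0$. Hurwitz's theorem gives $\det M_\infty(\zeta_0)\neq0$. Then $M(t_\nu,s_\nu)^{-1}=M_\nu(\zeta_\nu)^{-1}G$ is bounded, a contradiction.

Every $t$ derivative of $M$ is $O(|s|^\delta)$. So $M^{-1}$ is a symbol of order $0$ and type $\delta$. In (A2), the term $\partial_s^kM^{-1}\partial_t^kM$ has order $\delta-k$. Hence $M^{-1}(t,D)L-1$ has order $-1/n$, and $L$ is injective by lemma~\ref{lem:Volterra}. On the other side,
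\[
L\Op\big(M(t',s)^{-1}\big)=1+\Op\big((B(t)-B(t'))V(s)M(t',s)^{-1}\big).
\]
The last amplitude is $t-t'$ times a symbol of order $\delta$. By (A3) its operator has order $-1/n$, so $L$ is surjective. The same argument applies on each $[0,T']$.

(ii) Rescale with $r=|s_\nu|$, and assume $s_\nu/r\to\zeta_0$. Then $\Re\zeta_0>0$ and $\det M_\infty(\zeta_0)=0$. Put $\ell=r^{-1+1/(2n)}$ and replace $t_\nu$ by $\max(t_\nu,\ell)$, keeping $G$. This changes $GB(t_\nu)Z$ by $O(\ell r^\delta)=o(1)$, so $M_\infty$ is unchanged.

Let $\Gamma$ be a small circle about $\zeta_0$ in $\Re\zeta>0$, such that $\det M_\infty$ has no other zero on or inside it. Since $M_\infty^{-1}$ has a pole at $\zeta_0$, there is a vector polynomial $e$ with $\oint_\Gamma M_\infty^{-1}e\dd\zeta\neq0$. For $w$ holomorphic near $\Gamma$, define
\[
u_w(t)=\oint_\Gamma\re^{r\zeta(t-t_\nu)}w(\zeta)\dd\zeta\qquad(-\infty<t\leq t_\nu).
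\]
Let $V(D)$ act on $(-\infty,t_\nu]$ as a causal convolution. Then $V(D)u_w=Zu_{V_rw}$ and $(t-t_\nu)u_w=u_{-w'/r}$. Fix an integer $K$ and expand $B$ to order $K$ about $t_\nu$. For bounded $w$ we obtain, on $[0,t_\nu]$,
\[
GLu_w=u_{(M_\nu+\mathcal T)w}+O(r^{\delta-K}),\qquad
\mathcal Tw=\sum_{1\leq k<K}\frac{GB^{(k)}(t_\nu)Z}{k!\,r^k}(-\partial_\zeta)^k(V_rw),
\]
and each $t$ derivative of the error costs a factor $r$. By Cauchy's inequalities, $\mathcal T$ is $O(r^{-1/n})$ from an annulus about $\Gamma$ to any smaller one. Choose
\[
w=\sum_{j<K}(-M_\nu^{-1}\mathcal T)^jM_\nu^{-1}e.
\]
Then $(M_\nu+\mathcal T)w=e+O(r^{-K/n})$, and $u_e=0$ by Cauchy's theorem. Hence $\partial_t^jLu_w=O(r^{j+1-K/n})$ on $[0,t_\nu]$, while $u_w(t_\nu)\to\oint_\Gamma M_\infty^{-1}e\dd\zeta\neq0$.

Let $u=\psi((t-t_\nu)/\ell)u_w$, where $\psi$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[-\frac12,0]$. Then $u\in\F_{[0,t_\nu]}$. Since $r\ell=r^{1/(2n)}$, every Sobolev norm of $\re^{-\gamma t}(u-u_w)$ on $(-\infty,t_\nu]$ is smaller than any power of $r$. Therefore $\|Lu\|_{m,t_\nu}=O(r^{m+1-K/n})$, whereas $\|u\|_{1,t_\nu}$ is bounded below. As $K$ is arbitrary, \eqref{eqn:Apriori} fails for $k=1$.
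\end{proof}

\section{Conclusion}\label{sec:Conclusion}

Well posedness of IdBVP~\eqref{eqn:IdBVP} in the smooth class is now characterised in three settings: every equation with real analytic or finite type boundary coefficients; every equation with smooth coefficients of full rank whose frozen zeros do not escape in the imaginary direction; and problem~\eqref{eqn:Second} with any smooth nonvanishing boundary form.

\begin{rmk}
Smith and Toh ask whether a problem can be well posed although its conditions are dependent at some instant. For arbitrary compatible data, this can happen at $t=0$ and at no other instant. We excluded $t>0$ after theorem~\ref{thm:Main}. For an example at $t=0$, multiply one row of a regular $B$ by $t$. Multiplication by $t$ is bijective on $\F_{[0,T']}$, so the problem remains well posed.
\end{rmk}

\begin{rmk}
We have not classified all smooth $B$. For $B$ of full rank, a problem is left undecided only if it is not of the form~\eqref{eqn:Second}, $B$ is not of finite type, and zeros of $\Delta$ tend to infinity with $\arg s\to\pm\pi/2$. Matrices that are not of finite type and lose rank only at $t=0$ are also not covered. Two natural forms of a universal criterion are ruled out. It cannot depend only on the zero set of $\Delta$, by proposition~\ref{prop:LKdV}. Nor can it depend only on Taylor series at the degenerate instants: by corollary~\ref{cor:Real}, the heat equation is well posed with $q-\re^{-1/t}q_x=h$ and ill posed with $q+\re^{-1/t}q_x=h$.
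\end{rmk}

\begin{rmk}
Our solutions are smooth up to the corner. The framework of~\cite{ST} also admits finitely many compatibility conditions, and coefficients that contain fractional powers of $t$. We have not treated these singularities at $t=0$.
\end{rmk}

\appendix

\section{Volterra pseudodifferential operators}\label{sec:Calculus}

Let $0\leq\delta<1$. A \emph{symbol} of order $r$ and type $\delta$ is a function $p(t,t',s)$, smooth in $(t,t')\in I^2$ and holomorphic in a sector $|s|>R$, $|\arg s|<\pi/2+\epsilon$, such that
\[
|\partial_t^k\partial_{t'}^lp|\leq C_{kl}|s|^{r+\delta(k+l)}.
\]
By Cauchy's inequalities, each $s$ derivative lowers the order by $1$ in a smaller sector. For $\gamma$ large, define
\[
\Op(p)u(t)=\frac1{2\pi\ri}\int_{\Re s=\gamma}\int\re^{s(t-t')}p(t,t',s)u(t')\dd t'\dd s,
\]
and write $p(t,D)$ when $p$ does not depend on $t'$. Here $p$ is extended beyond $I^2$ by Seeley's operator~\cite{See}, which preserves the estimates. Conjugation by $\re^{\gamma t}$ gives a pseudodifferential operator of H\"ormander class $S^r_{1,\delta}$. Holomorphy makes its kernel vanish for $t<t'$. So $\Op(p)$ is causal and acts on $\F_I$ independently of the extensions; compare~\cite{Pir}.

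The first three facts below are the standard boundedness, composition and amplitude reduction theorems~\cite[chapter~I]{Shu}. Their uniformity in $t$ follows from causality, as in lemma~\ref{lem:Local}.
\begin{enumerate}
\item[(A1)] If $p$ has order $r$, then $\Op(p)$ has order $r$.
\item[(A2)] If $p_1,p_2$ have orders $r_1,r_2$ and type $\delta$, then
\[
p_1(t,D)p_2(t,D)-\sum_{k<K}\frac1{k!}\big(\partial_s^kp_1\,\partial_t^kp_2\big)(t,D)
\]
has order $r_1+r_2-K(1-\delta)$.
\item[(A3)] $\Op((t-t')p)=-\Op(\partial_sp)$. In particular, if $p(t,s)$ has order $r$ and type $\delta$, then $\Op(p(t,s))-\Op(p(t',s))$ has order $r-1+\delta$.
\item[(A4)] Every formal series $\sum_{k\geq k_0}e_k(t)s^{-k/d}$ with smooth coefficients is the asymptotic expansion of a symbol of type $0$, independent of $t$ if the $e_k$ are constant. This is the Borel--Ritt construction: multiply the $k$th term by $1-\exp(-\epsilon_ks^{1/2})$, with $\epsilon_k\to0$ fast enough. We also call the series the \emph{expansion} of the resulting operator.
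\item[(A5)] Two operators with the same expansion differ by an operator of every negative order. It maps the neighbourhood $\{\|u\|_0<1\}$ into a bounded, hence relatively compact, subset of $\F_I$. On a Fr\'echet space, adding such a compact operator to a Fredholm operator preserves the Fredholm property and the index~\cite{Sch}.
\end{enumerate}

\end{document}
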